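# Dense Multi-hump Collapse in the Nonlinear Schrödinger Problem: Existence, Uniqueness and Instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-similar collapse in the one-dimensional nonlinear Schrödinger equation when the exponent $\sigma$ is slightly above its critical value $2$. Solutions with a fixed number $n$ of humps were recently described, for small blowup rate $G$, by formal asymptotics and numerics. Here we rigorously classify all finite-energy self-similar solutions for which $\sigma-2$ is exponentially small in $1/G$. Each is even and is determined, up to phase, by $G$ and $n$. The number of humps can be of order $1/G$, and the sharp threshold in this range is $nG=1$. We obtain a bifurcation law valid uniformly in $n$, with leading form $G\log[1/(\sigma-2)]\simeq\Phi(nG)$ for an explicit function $\Phi$. We also prove that an $n$-hump solution has exactly $2n$ eigenvalues whose growth rate is not exponentially small.

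## I. Introduction

The nonlinear Schrödinger (NLS) equation is the basic model of wave collapse in optics, plasmas and atomic condensates [1,2]. Above the critical exponent, collapse can be self-similar, and is then a steady state in a frame that shrinks with the solution. Near criticality the single-humped steady state is well understood. It was constructed with the dimension as a parameter in [3], and with the exponent as a parameter in [4]. Its mode stability was proved in [5].

Multi-humped states were found numerically in [6] and studied asymptotically in [7]. Their existence and local uniqueness were proved in [8] for the radial cubic problem in non-integer dimension slightly above two. Computer-assisted proofs cover particular solutions and parameter values [9].

Our motivation is the work of Chapman, Kavousanakis, Charalampidis, Kevrekidis and Kevrekidis [10] on the one-dimensional problem, since extended to planar configurations in [11]. For fixed $n$ and $G\to0$, they derive a Toda-type balance for the positions of the humps and a relation between $\sigma$ and $G$. They also identify $2n$ positive eigenvalues. These findings rest on matched asymptotics and computation, and treat the humps as well-separated solitons. They leave open whether other solutions exist, how many humps are possible at a given $G$, and whether the eigenvalue count is complete.

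Here we answer these questions when $\sigma-2$ is exponentially small in $1/G$. We allow $n\sim1/G$, so that the humps overlap and fill a finite fraction of the region between the turning points. We describe such a train by an adiabatic invariant, as was done for semiclassical standing waves in [12,13]. The main new ingredient is an exact Morse index computation that is uniform in $n$. It yields both the uniqueness of the solutions and the eigenvalue count.

Section II gives the setup and Sec. III states the results. The steady state is analyzed in Sec. IV and its spectrum in Sec. V. Section VI concludes, and three technical arguments are placed in the Appendices.

## II. Theoretical Setup

We consider
$$i\psi_z+\psi_{xx}+|\psi|^{2\sigma}\psi=0,\qquad\sigma>2.\tag{1}$$
Put $L=\sqrt{2G(z_*-z)}$, $\xi=x/L$ and $\tau=-G^{-1}\log L$. Then $\psi=L^{-1/\sigma}e^{i\tau}v(\xi)$ solves (1) if
$$v''-v+|v|^{2\sigma}v+iG\left(\xi v'+v/\sigma\right)=0.\tag{2}$$
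A *profile* is a nonzero $C^2$ solution on $\mathbb R$ with finite energy, meaning $v'\in L^2$ and $v\in L^{2\sigma+2}$. No symmetry or size condition is imposed. The function $V=e^{iG\xi^2/4}v$ satisfies
$$V''-qV+|V|^{2\sigma}V-iGsV=0,\qquad q=1-\frac{G^2\xi^2}{4},\quad s=\frac{\sigma-2}{2\sigma},\tag{3}$$
and its flux obeys
$$J=\operatorname{Im}(\bar VV'),\qquad J'=Gs|V|^2.\tag{4}$$
A *hump* is a local maximum of $|v|$ between the turning points $\xi=\pm2/G$.

Locally, (3) is close to a rescaling of the oscillator
$$W''=W-W^5,\qquad E=W'^2-W^2+W^6/3.\tag{5}$$
Its positive periodic orbits have $-2/3<E<0$. They connect the constant $W=1$ to the soliton $V_0=3^{1/4}\operatorname{sech}^{1/2}2x$. Let $T(E)$ be the period, $A(E)=\oint W'\,dW$ the area, and $m(E)=\oint W^2dx$ the mass per period. Appendix A shows that
$$T=\pi\,{}_2F_1\!\left(\tfrac16,\tfrac56;1;1-\tfrac94E^2\right),\quad A'=\tfrac12T,\quad m=2A-\tfrac32ET,\quad T'>0,\quad m'<0.\tag{6}$$

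Write $\mu(\rho)=\sqrt{1-\rho^2/4}$, so that $q(\xi)=\mu(G\xi)^2$. For $0\le\rho_*\le2$ define
$$\nu(\rho_*)=\int_{-\rho_*}^{\rho_*}\frac{\mu(\rho)\,d\rho}{T(E(\rho))},\qquad\text{where }\ \mu(\rho)^2A(E(\rho))=\mu(\rho_*)^2A(0).\tag{7}$$
By (6), $\nu$ is continuous and strictly increasing. It satisfies $\nu(0)=0$ and $\nu(2)=\pi^{-1}\int_{-2}^2\mu=1$. Hence
$$\Phi(\nu(\rho_*))=2\int_{\rho_*}^2\mu\,d\rho=2\arccos(\rho_*/2)-\rho_*\mu(\rho_*)\tag{8}$$
defines a continuous function on $[0,1]$ that decreases strictly from $\pi$ to $0$.

Below, $c$ and $C$ are positive constants independent of $G$ and $n$. The symbol T.S.T. stands for a term $O(e^{-c/G})$. All $o(1)$ terms are uniform as $G\to0$, and $\|\cdot\|$ is the $L^2$ norm or the corresponding operator norm.

## III. Multi-humped Self-similar Solutions: Principal Existence and Stability Results

### A. Existence Results

**Theorem 1.** *Fix $0<\nu_0<1$ and $0<\kappa<\Phi(\nu_0)$. For all sufficiently small $G$, the following hold in the range*
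$$2<\sigma\le2+e^{-\kappa/G}.\tag{9}$$

*(i) For every integer $1\le n\le\nu_0/G$, there are an exponent $\sigma=\sigma_n(G)$ and a profile with exactly $n$ humps.*

*(ii) Every profile is even and has $n$ humps for some $1\le n<1/G$. The pair $(G,n)$ determines $\sigma$, and determines the profile up to a constant phase.*

*(iii) Let $X_1<\dots<X_n$ be the humps, and let $M=\int_{-2/G}^{2/G}|v|^2d\xi$. Then*
$$nG=\nu(GX_n)+o(1),\qquad G\log\frac1{\sigma-2}=\Phi(nG)+o(1),\tag{10}$$
$$\sigma-2=\frac{16\sqrt3\,q(X_n)}{GM}\exp\left(-2\int_{X_n}^{2/G}\sqrt q\,d\xi\right)(1+o(1)).\tag{11}$$

The range (9) therefore contains $(\Phi^{-1}(\kappa)+o(1))/G$ profiles, counted up to phase. Since $\nu_0$ can be arbitrarily close to $1$, the threshold $nG=1$ is sharp.

**Corollary.** *(a) For fixed $n$, with $\Lambda=\log(1/G)$,*
$$X_{j+1}-X_j=\log\frac{32}{\pi j(n-j)G^2\Lambda}+o(1),\tag{12}$$
$$\sigma_n-2=\frac{32\,e^{-\pi/G}}{n\pi G\,[(n-1)!]^2}\left(\frac{32}{\pi G^2\Lambda}\right)^{n-1}(1+o(1)).\tag{13}$$

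*(b) For any $K>0$ and all $\sigma>2$ sufficiently close to $2$, there is an $n$-hump profile for every $1\le n\le K\log[1/(\sigma-2)]$.*

For fixed $n$, Eq. (11) reduces to the prediction $\sigma-2\simeq16\sigma e^{2X_n-\pi/G}/(n\pi G)$ of [10]. For $n=1$ it is the law proved in [4]. The exponent $2X_n-\pi/G$ is the linearization in $X_n$ of the exponent in (11), and ceases to be accurate when $X_n$ reaches $G^{-2/3}$.

### B. Spectral Properties

A small perturbation $u+iw$ of $V$ evolves in the co-exploding frame by $\partial_\tau(u,w)=\mathcal L(u,w)$, where
$$\mathcal L=Gs+\mathcal J(\mathcal D-P),\qquad\mathcal J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\mathcal D=-\partial_\xi^2+q.\tag{14}$$
Here $P$ is the real Jacobian matrix of $V\mapsto|V|^{2\sigma}V$. The operator $\mathcal D$ is essentially self-adjoint on $C_c^\infty(\mathbb R)$, and we consider $\mathcal L$ on $L^2(\mathbb R;\mathbb C^2)$.

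**Theorem 2.** *There is $c=c(\kappa)>0$ such that, for small $G$, the following holds for every $n$-hump profile in the range (9). The spectrum of $\mathcal L$ in $\operatorname{Re}\lambda>e^{-c/G}$ consists of exactly $2n$ eigenvalues, counted with algebraic multiplicity. All of them satisfy*
$$|\operatorname{Im}\lambda|\le e^{-c/G},\qquad\operatorname{Re}\lambda\ge G-e^{-c/G}.$$

Two of these are the symmetry eigenvalues $G$ and $2G$ [10]. They correspond to the perturbations $v'$ and $iv+G(v/\sigma+\xi v')$ of $v$, which lie in $L^2$ by Appendix C. The remaining $2n-2$ are instabilities not generated by symmetry. The theorem places no restriction on $|\operatorname{Im}\lambda|$ in advance, so it also rules out oscillatory instabilities of any frequency in this half-plane.

## IV. Detailed Analysis of the Multi-hump Steady State

We fix $0<\delta<1/2$, to be chosen in Sec. IV D in terms of $\kappa$ alone. The near field is $I=[-\ell,\ell]$, where $q(\ell)=\delta^2$. Note that $\rho_0=G\ell$ does not depend on $G$. We first classify real solutions on $I$, and then match them to the far field.

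### A. Near field: trains of humps

Fix $c_0>0$. We consider real solutions on $I$ of
$$R''=(q+p)R-R^5,\qquad0\le R'(-\ell)\le R(-\ell),\quad0<R(-\ell)\le e^{-c_0/G},\tag{15}$$
where $p$ is continuous and $|p|\le e^{-c_0/G}$. The local energy satisfies
$$H=R'^2-qR^2+\tfrac13R^6,\qquad H'=\tfrac12G^2\xi R^2+2pRR'.\tag{16}$$
Since $R^2+R'^2\le C(1+H)$, Gronwall's inequality bounds $R$ and $R'$. We call $R$ a *train* if
$$R>0\text{ on }I,\qquad R'(\ell)\le0<R''(\ell),\qquad H(\ell)\le e^{-c_0/G}.$$
A train has at least one hump, and satisfies $H\le$ T.S.T. on all of $I$.

**Lemma 1.** *Let $R$ solve (15). Let $X_1$ be its first local maximum, with $X_1=\ell$ if there is none, and put $\rho_*=\max(0,-GX_1)$.*

*(a) At every critical point, $|R^4-q|\ge c$. On any interval where $R$ is positive and monotone, $R\le Ce^{-cd}$, where $d$ is the distance to the end at which $R$ is larger.*

*(b) We have $-\log R(-\ell)\ge\int_{-\ell}^{X_1}\sqrt q-C$. The two sides differ by $O(1)$ if $X_1<\ell$.*

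*(c) If $p=0$ and $R'(-\ell)=0$, then $R$ has at least $(\nu(\rho_*)-o(1))/G$ local minima before its first zero.*

*(d) If $R$ is a train with humps $X_1<\dots<X_n$, then*
$$GX_1=-\rho_*+o(1),\qquad GX_n=\rho_*+o(1),\qquad nG=\nu(\rho_*)+o(1).$$
*Moreover $H\le-cG^2$ and $R\ge cG$ on $[X_1,X_n]$, while $R$ and $R'$ are T.S.T. within unit distance of $\pm\ell$.*

*Proof.* It suffices to argue along a subsequence of an arbitrary sequence of solutions with $G\to0$. By (16), we may assume that $H(\rho/G)\to\bar H(\rho)$ uniformly. On bounded windows about points with $G\xi\to\rho$, subsequences of $R$ converge to *frozen* solutions $\mu^{1/2}W(\mu x)$. Here $W$ solves (5) with energy $\bar E=\bar H/\mu^3$.

Where $-2/3<\bar E<0$, averaging (16) over periods gives $\bar H'=\rho\mu\,m(\bar E)/(2T(\bar E))$. By (6), this says that $\mu^2A(\bar E)$ is locally constant.

Now $\bar H(-\rho_0)=0$, and $\bar H$ is nonincreasing for $\rho<0$ and nondecreasing for $\rho>0$. If $\bar H$ takes negative values, let $-\rho_1$ be the left end of $\{\bar H<0\}$; otherwise put $\rho_1=0$. In the first case, $\mu^2A(\bar E)=\mu(\rho_1)^2A(0)$ just to the right of $-\rho_1$. This relation keeps $A(\bar E)\ge\delta^2A(0)$, so it persists until $\bar E$ returns to zero, which happens at $\rho_1$. Thus
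$$\{\bar H<0\}=(-\rho_1,\rho_1),\qquad\bar E\ge-2/3+c.$$

The last inequality gives the first claim of (a). It also bounds the length of an interval on which $R$ is monotone with $R^4\ge\delta^2/2$, since otherwise a frozen solution would tend to $W=1$. Where $R>0$ and $R^4\le\delta^2/2$, we have $R''\ge\delta^2R/3$. This gives the exponential decay and completes (a).

For (b), set $y=R'/R\ge0$ on $[-\ell,X_1]$ and $y_0=\sqrt q-q'/(4q)$. Then
$$(y-y_0)'+(y+y_0)(y-y_0)=-R^4+O(G^2),\qquad y+y_0\ge\delta/2.$$
Using (a), we obtain for $d\ge0$
$$\int_{-\ell}^{X_1-d}|y-y_0|\le C\left(|y-y_0|(-\ell)+G+e^{-cd}\right).\tag{17}$$
Taking $d=0$ proves (b).

On compact subsets of $(-\rho_1,\rho_1)$, the humps have density $(\mu/T(\bar E)+o(1))/G$ in the variable $\rho$. We must exclude sparse humps further out. Suppose that $GX_1\le-\rho_1-2\epsilon$ for some fixed $\epsilon>0$. On $[X_1,-(\rho_1+\epsilon)/G]$ we have $H\to0$, so the distance between humps diverges and their number $N$ is $o(1/G)$.

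By (16), each of these humps lowers $H$ by at least $cG$. After the $k$th one, $R^2\ge-H\ge ckG$. By (a), the length of the interval is then at most
$$C\sum_{k\le N}\log\frac{C}{kG}=o(1/G),$$
which is a contradiction. Hence $\rho_*\to\rho_1$. In case (c), $H<0$ on $[-\ell,(\rho_1-\epsilon)/G]$, so $R$ cannot vanish there. Integrating the density proves (c).

For a train, the same argument applies from the right end, and $\bar H=0$ outside $(-\rho_1,\rho_1)$. The density of humps is small wherever $\bar H$ is close to zero. This gives the three limits in (d). By (b), $\rho_*\le\rho_0-c$, so (a) and (16) give the smallness near $\pm\ell$. Finally, for $0\le\xi\le X_n$,
$$H(\xi)\le H(\ell)-\tfrac12G^2\int_{X_n}^{X_n+1}\eta R^2d\eta+\text{T.S.T.}\le-cG^2.$$
The case $X_1\le\xi\le0$ is symmetric, and $R^2\ge-H$. ∎

### B. The Morse index of a train

For $0\le\beta\le1$, let $L_+$ be the operator with quadratic form
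$$Q_\beta(\varphi)=\int_I\left[\varphi'^2+(q-5R^4)\varphi^2\right]+\beta\left[\varphi(\ell)^2+\varphi(-\ell)^2\right].$$
Let $L_-$ be the same operator with $R^4$ in place of $5R^4$. Displacing the density $R^2$ along a vector field $b(\xi)$ changes $R$, to first order, by $-\varphi_b$, where
$$\varphi_b=bR'+\tfrac12b'R.$$

**Lemma 2.** *For a train with $n$ humps, $L_+$ has exactly $2n$ negative eigenvalues, and no eigenvalue in $(-G^C,c)$. Moreover, there is a $2n$-dimensional space $\mathcal B\subset H^2(I)$ on which*
$$\|b\|_{H^2}\le G^{-C}\|Rb\|,\qquad Q_\beta(\varphi_b)\le-\left(\tfrac14G^2-\text{T.S.T.}\right)\|Rb\|^2.\tag{18}$$

*Proof.* We use a consequence of Sturm's oscillation theorem. Suppose a null solution $\varphi$ of a Sturm–Liouville operator has $\varphi'=0$ at the left end and exactly one zero, which is interior. Then the second Neumann eigenvalue has the sign of $\varphi\varphi'$ at the right end.

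Apply this to the linearization of an oscillator $x''=-U'(x)$ over a half period, from maximum to minimum. Take $\varphi$ to be the derivative of $x$ with respect to energy. It has exactly one zero, by Sturm separation with $x'$. At the right end $\varphi<0$, and $\varphi'$ equals $-x''$ times the derivative of the half period. Therefore:

(∗) *The second Neumann eigenvalue on a half period has the sign of the derivative of the period with respect to energy.*

*Upper bound.* Cut $I$ at its $2n-1$ interior critical points. We claim that, on each of the $2n$ pieces, the second Neumann eigenvalue of $L_+$ is at least $c$. Again we argue along sequences with $G\to0$.

If the lengths of the pieces stay bounded, they converge to a frozen half period. The claim then follows from (∗) and $T'>0$.

If the lengths diverge, $R$ converges to a half soliton. Cut once more, at a large fixed distance $d$ from the hump. Beyond the cut, $q-5R^4\ge\delta^2/2$. Before it, the limiting operator has, after rescaling, the null solution $\varphi=(\cosh4x-3)\cosh^{-3/2}2x$. This has one positive zero, and $\varphi\varphi'>0$ for large $x$. The claim follows.

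By Neumann bracketing, the $(2n+1)$th eigenvalue of $L_+$ on $I$ is at least $c$.

*An identity.* For $b\in H^2(I)$ we have
$$Q_\beta(\varphi_b)=\frac14\int_I\left(R^2b''^2+6Hb'^2-G^2R^2b^2\right)+\text{T.S.T.}\cdot\|b\|_{H^2}^2.\tag{19}$$
To prove this, cut off $R$ within unit distance of $\pm\ell$, and take $b$ smooth. The cut-off function solves $R''=qR-R^5$ up to T.S.T. Define $R_t(\xi+tb)=R(\xi)(1+tb')^{-1/2}$. The coefficient of $t^2$ in $\int(R_t'^2+qR_t^2-R_t^6/3)$ is then $Q_\beta(\varphi_b)$, up to the error in (19). Changing variables, this functional equals
$$\int\left[\left(\frac{R'}{1+tb'}-\frac{tb''R}{2(1+tb')^2}\right)^2+q(\xi+tb)R^2-\frac{R^6}{3(1+tb')^2}\right]d\xi .$$
Its $t^2$ coefficient is
$$\int\left(3R'^2b'^2+3RR'b'b''+\tfrac14R^2b''^2-R^6b'^2-\tfrac14G^2R^2b^2\right).$$
Integrating the second term by parts gives (19).

*Lower bound.* Put $\mathcal F(u)=\int(R^2u'^2+6Hu^2)$. We claim that $\mathcal F$ has at least three negative Neumann eigenvalues on each cell $[X_j,X_{j+1}]$.

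Suppose first that the cells converge to a frozen period, on which $q$ and $H<0$ are constant. In the mass coordinate $d\eta=R^2d\xi$, the density $r=R^2$ satisfies
$$r_{\eta\eta}=-\tfrac43r-2H/r^2,\qquad\tfrac14r_\eta^2+\tfrac13r^2-H/r=q.$$
For fixed $H$, this is an oscillator with energy $q$ and period $m(H/q^{3/2})$. That period has negative derivative in $q$, by (6). With $y=ru$, an integration by parts gives
$$\mathcal F(u)=\int\left(y_\eta^2-\tfrac43y^2+4Hy^2/r^3\right)d\eta,$$
which is the form of the linearized oscillator. By (∗), its second Neumann eigenvalue on a half period is negative. The reflected eigenfunction has two zeros on the full period, so the third eigenvalue there is negative.

Suppose instead that the cell lengths diverge. Let $R_{\min}\to0$ be the minimum of $R$ in the cell, and measure $x$ from that point. Then $R/R_{\min}\to\cosh\mu x$ and $H/R_{\min}^2\to-\mu^2$, locally uniformly on $\mathbb R$. After rescaling, the limiting form is
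$$\int\left(\cosh^2x\;u'^2-6u^2\right)dx.$$
It is negative on $\operatorname{sech}^2x$, and hence on some function supported in an interval $[-d,d]$.

Take two further functions, vanishing for $\pm x\le d$ and equal to $1$ for $\pm x\ge d+1$. Their gradient terms stay bounded. Their potential terms tend to $-\infty$, by the local convergence and because $H<0$ throughout the cell. The three functions have disjoint supports, and the claim follows.

The claim says that the Prüfer angle of a null solution of $\mathcal F$, started at $\pi/2$, gains more than $2\pi$ across each cell. By comparison, it gains more than $2\pi(n-1)$ across $[X_1,X_n]$. Hence, for $n\ge2$, $\mathcal F$ is negative on a $(2n-1)$-dimensional subspace of $H^1(X_1,X_n)$. Extend these functions to $I$ by constants. For $n=1$, take the constant functions. Let $\mathcal B$ consist of all their primitives, so that $\dim\mathcal B=2n$.

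For $b\in\mathcal B$, the bound $R\ge cG$ gives $\|b''\|^2\le CG^{-2}\int_{X_1}^{X_n}b'^2$. Interpolation on $[X_1-1,X_n+1]$, outside which $b$ is affine, gives the first bound in (18). The second follows from (19) and $H\le$ T.S.T. Since $\|\varphi_b\|\le C\|b\|_{H^1}$, the $2n$th eigenvalue of $L_+$ is at most $-G^C$. ∎

### C. Counting the near-field solutions

A *model train* is a train with $p=0$ and $R'(\pm\ell)=0$.

**Lemma 3.** *For any fixed $c_0$ and small $G$, there is at most one model train $R_n$ with $n$ humps, and it is even. If $c_0=\kappa/4$ and $\delta$ is small in terms of $\kappa$, then $R_n$ exists for every $1\le n\le\nu_0/G$.*

*Proof.* Solve (15) with $p=0$, $R(-\ell)=\theta$ and $R'(-\ell)=0$. Let $N(\theta)$ count the points $\xi\in(-\ell,\ell]$ such that $R'(\xi)=0<R''(\xi)$ and $R>0$ on $[-\ell,\xi]$. For very small $\theta$ we have $N=0$.

The zeros of $R$ are simple, and its critical points are nondegenerate by Lemma 1(a). So $N$ is locally constant unless $\ell$ is one of the counted points. That happens exactly when $R$ is a model train, and it then has $n=N(\theta)$ humps.

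At such a value, $\varphi=\partial_\theta R$ is the null solution of $L_+$ with $\varphi(-\ell)=1$ and $\varphi'(-\ell)=0$. By Lemma 2, the Neumann problem has an even number of negative eigenvalues and no kernel. Sturm's theorem gives $\varphi'(\ell)>0$. As $\theta$ increases, the last minimum therefore moves with velocity $-\varphi'(\ell)/R''(\ell)<0$, and $N$ jumps from $n-1$ to $n$.

Thus $N$ is nondecreasing, and each $1\le n\le N(e^{-c_0/G})$ corresponds to exactly one model train. By Lemma 1(d), its reflection is a model train for a smaller fixed $c_0$. Uniqueness for that value shows that $R_n$ is even.

Finally, take $\theta=e^{-\kappa/(4G)}$. Lemma 1(b) gives $\int_{\rho_*}^{\rho_0}\mu=\kappa/4+o(1)$. For small $\delta$ this implies $2\int_{\rho_*}^2\mu<\kappa<\Phi(\nu_0)$. Lemma 1(c) then gives $N\ge\nu_0/G$. ∎

### D. Far field

Put $B=e^{\kappa/(100G)}$ and $\varepsilon_0=e^{-\kappa/(10G)}$. The next lemma, proved in Appendices B and C, replaces the far field by a boundary condition.

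**Lemma 4.** *Let $\delta$ be small in terms of $\kappa$, and let $G$ be small. There is a function $\mathcal Z(t,s)$ on $0\le t\le\varepsilon_0$, $|s|\le\varepsilon_0$, with Lipschitz constant at most $B$ and continuous in $G$, with the following properties.*

*(a) $\mathcal Z(0,0)=-\beta+i\gamma$, where*
$$\beta=\delta+O(G),\qquad\gamma=\delta\exp\left(-2\int_\ell^{2/G}\sqrt q\right)(1+O(G))\ge B^{-1}.\tag{20}$$

*(b) Let $0<s\le\varepsilon_0$. A nonzero solution of (3) on $I$ with $|V(\pm\ell)|^{2\sigma}\le\varepsilon_0$ and*
$$\pm V'(\pm\ell)=\mathcal Z\left(|V(\pm\ell)|^{2\sigma},s\right)V(\pm\ell)\tag{21}$$
*extends to a profile that has no hump outside $I$.*

*(c) Every profile in the range (9) satisfies (21). It obeys $|V|\le C$ on $\mathbb R$, and $|V|\le B\sqrt s$ for $|\xi|\ge\ell$.*

In particular, $\gamma$ is T.S.T., and $\operatorname{Im}\mathcal Z=\gamma(1+\text{T.S.T.})>0$.

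### E. Matching back into the near field

We now prove Theorem 1.

*Step 1: the modulus is a train.* Let $V\ne0$ solve (3) and (21), with $0<s\le\varepsilon_0$, $|V|\le C$ and $|V(\pm\ell)|\le C\varepsilon_0$. Since $J(-\ell)<0<J(\ell)$, Eq. (4) gives $|J|\le Cs$ on $I$. Put $r=|V|^2$ and $\tilde H=|V'|^2-qr+r^{\sigma+1}/(\sigma+1)$. Then
$$\tfrac12r''=|V'|^2+(q-r^\sigma)r,\qquad\tilde H'=\tfrac12G^2\xi r+2GsJ.\tag{22}$$
In particular $V'$ is bounded.

We have $r'(-\ell)>0>r'(\ell)$. Let $X_-$ and $X_+$ be the first and last zeros of $r'$. At these points $r''\le0$, so $r^\sigma\ge\delta^2$. The last argument in the proof of Lemma 1 gives $\tilde H\le-cG^2$, and hence $r\ge cG^2$, on $[X_-,X_+]$.

On $[X_+,\ell]$ the density decreases, so (4) and (21) give $-4sr\le J\le2\gamma r$. The left tail is symmetric. Thus $V$ does not vanish on $I$, and $J/r$ is T.S.T. It follows that $R=|V|$ and its reflection are trains for some fixed $c_0$, with
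$$p=J^2/R^4+R^4-R^{2\sigma}.$$

*Step 2: the bifurcation law.* By (16) and Lemma 1(a), $H(X_1)=O(G)$. The first hump therefore approaches $q(X_1)^{1/4}V_0\big(\sqrt{q(X_1)}\,(\xi-X_1)\big)$. Also $V_0\sim12^{1/4}e^{-|x|}$, and $|y-y_0|(-\ell)=O(G)$ by (20). Letting $G\to0$ and then $d\to\infty$ in (17), we find
$$\gamma R(-\ell)^2=(2\sqrt3+o(1))\,q(X_1)\exp\left(-2\int_{-2/G}^{X_1}\sqrt q\right).\tag{23}$$
The mirror formula holds at $\ell$. Integrating (4) gives
$$Gs\int_IR^2=\gamma\left[R(-\ell)^2+R(\ell)^2\right](1+\text{T.S.T.}).\tag{24}$$
Since $c\le\int_IR^2\le C/G$, Lemma 1(d) now gives the second law in (10). It also gives $nG<1$, because $\rho_*\le\rho_0<2$. Once evenness is known, the first law in (10) follows from Lemma 1(d), and (11) follows from (23), (24) and $\sigma-2=2\sigma s$.

*Step 3: existence and local uniqueness.* Let $R_n$ be a model train for $c_0=\kappa/4$. We seek $V=R_n+u+iw$, with $w\perp R_n$, in the ball
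$$\|u+iw\|_{H^1}+|s|\le\varepsilon_0.$$
Regard the weak form of (3) and (21) as an equation in the dual of $H^1(I)$. As its linear part we take
$$(u,w,s)\mapsto\left(L_+u-8sR_n^5\log R_n,\ \ L_-w+GsR_n\right),$$
with $\beta$ as in (20).

This map has an inverse of norm at most $G^{-C}$. For $L_+$, this is Lemma 2. For $L_-$, Lemma 1(d) and the monotonicity of the tails show that every train satisfies
$$R(\xi)\le CG^{-1}R(\eta)\quad\text{for }\eta\text{ between }X_1\text{ and }\xi.\tag{25}$$
Writing $w=R_ng$, the Cauchy–Schwarz inequality then gives
$$\langle L_-w,w\rangle\ge\int R_n^2g'^2\ge cG^4\int R_n^2\,(g-g(X_1))^2\ge cG^4\|w\|^2.$$
Finally, $L_-R_n$ is a T.S.T. boundary term, so testing against $R_n$ determines $s$.

By Lemma 4, the remaining terms have Lipschitz constant at most $G^{-C}(\gamma+B\varepsilon_0)$ on the ball, which is T.S.T. At the center of the ball they are $O(e^{-\kappa/(4G)})$. The contraction principle gives exactly one solution in the ball. It is even, by uniqueness. It depends continuously on $G$, because $R_n$ is nondegenerate.

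Equation (4) and $\operatorname{Im}\mathcal Z>0$ force $s>0$. So $V$ extends to a profile, and Steps 1 and 2 apply. The humps of a train are uniformly nondegenerate and have height at least $c$. Hence $|V|$ has the same number of humps as $R_n$. If $n\le\nu_0/G$, then (10) places $\sigma$ in the range (9). Together with Lemma 3, this proves (i).

*Step 4: there are no other profiles.* Take any profile in the range (9). By Lemma 4 and Step 1, $R=|V|$ is a train, say with $n$ humps. It satisfies
$$|pR|\le|J|^{1/2}(|J|/R^2)^{3/2}+Cs\le C\sqrt s,\qquad|R'(\pm\ell)|\le B\sqrt s.$$
Lemma 2 with $\beta=0$ and Newton's method give a real solution $\tilde R$ of
$$\tilde R''=q\tilde R-\tilde R^5,\qquad\tilde R'(\pm\ell)=0,$$
within $e^{-\kappa/(3G)}$ of $R$ in $C^2$.

This solution is positive where $R\ge cG$. In the remaining tails $q-\tilde R^4>0$, so the Neumann condition excludes zeros. It is therefore a model train for $c_0=\kappa/4$ with $n$ humps, and so $\tilde R=R_n$.

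Write $V=Re^{i\vartheta}$, and normalize the phase by $\vartheta(X_1)=0$. Then $R|\vartheta'|=|J|/R\le C\sqrt s$, so (25) gives $|V-R|\le CG^{-2}\sqrt s$. The differential equations upgrade these bounds to $\|V-R_n\|_{H^1}\le G^{-C}e^{-\kappa/(3G)}$. After a small phase rotation, $(V,s)$ lies in the ball of Step 3. This proves (ii) and completes (iii). ∎

### F. Fixed number of humps and fixed exponent

We now prove the Corollary. For fixed $n$, Lemma 1 shows that each hump converges to $V_0$, whose mass is $\sqrt3\pi/2$. It also shows that the gaps $\Delta_j=X_{j+1}-X_j$ diverge and are $O(\Lambda)$.

Let $\xi_j$ be the minimum in the $j$th gap. At distance at least $d$ from both neighboring humps, Eq. (15) gives
$$R=R(\xi_j)\cosh(\xi-\xi_j)\left[1+O(e^{-cd})+o(1)\right].$$
Matching with the two soliton tails yields
$$-H(\xi_j)=(1+o(1))R(\xi_j)^2=(8\sqrt3+o(1))e^{-\Delta_j}.$$
Integrate (16) from $\xi_j$ to $\ell$, noting that $\sum_{i>j}X_i\ge X_n\to\infty$ by evenness. We obtain
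$$\frac{32}{\pi G^2}e^{-\Delta_j}=(1+o(1))\sum_{i>j}X_i.$$
This is the Toda balance of [10] in summed form. It implies $\Delta_j=2\Lambda+O(\log\Lambda)$, and hence $\sum_{i>j}X_i=j(n-j)\Lambda(1+o(1))$. This proves (12). Inserting $2X_n=\sum_j\Delta_j$ in (11) gives (13).

For (b), choose $\nu_0$ with $2K\Phi(\nu_0)<\nu_0$. Choose $G_0$ so that Theorem 1 applies, and the error in (10) is below $\Phi(\nu_0)$, for $G\le G_0$. At $G=\min(G_0,\nu_0/n)$,
$$\log\frac1{\sigma_n-2}\le\max\left(\frac{2\pi}{G_0},\frac{2n\Phi(\nu_0)}{\nu_0}\right)<\log\frac1{\sigma-2},$$
provided $\sigma$ is close to $2$. The function $\sigma_n(G)$ is continuous and tends to $2$ as $G\to0$, so it takes the value $\sigma$. ∎

## V. Detailed Analysis of the Multi-hump Eigenvalues

Let $R=R_n$, extended by zero outside $I$. By Sec. IV, $P=\operatorname{diag}(5,1)R^4+$ T.S.T. uniformly on $\mathbb R$.

The classical reduction to a self-adjoint problem for $\lambda^2$ [14] requires the operator $\mathcal D-R^4$ to be nonnegative, whereas $\mathcal D$ is unbounded below. We show that the negative energies of $\mathcal D$ couple to the humps only through tunneling, and can be removed.

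### A. Removing the negative energies

Let $\Pi$ be the spectral projection of $\mathcal D$ onto $(-\infty,\delta^2/4]$, and put $\Pi^\perp=1-\Pi$. Let $\chi$ be the indicator function of $I_1=\{q\ge\delta^2/2\}\supset I$. We claim that
$$\|\chi\,\Pi\,(1+|\mathcal D|)\|=\text{T.S.T.}\tag{26}$$

Let $\omega\le\delta^2/4$. Then $q-\omega\ge c(1+|\omega|)$ within distance $c/G$ of $I_1$. For real, compactly supported Lipschitz $\phi$ we have Agmon's inequality
$$\operatorname{Re}\langle(\mathcal D-\omega)f,\phi^2f\rangle\ge\int\left[(q-\omega)\phi^2-\phi'^2\right]|f|^2.$$
Take $\phi=\exp[-c'(1+|\omega|)^{1/2}\operatorname{dist}(\xi,I_1)]$ with $c'$ small, cut off at distance $c/G$. This gives
$$\|\chi f\|\le C\|(\mathcal D-\omega)f\|+Ce^{-c(1+|\omega|)^{1/2}/G}\|f\|.$$

Divide the $k$th unit interval below $\delta^2/4$ into $O(1/\eta_k)$ pieces of length at most $\eta_k=e^{-c\sqrt k/G}$. The spectral projection $\Pi'$ of each piece satisfies $\|\chi\Pi'\|\le C\eta_k$. By orthogonality, the square of the norm in (26) is at most $C\sum_{k\ge1}k^2\eta_k$. This proves (26).

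On the range of $\Pi^\perp$, define
$$\tilde L_-=\Pi^\perp(\mathcal D-R^4)\Pi^\perp,\qquad\tilde L_+=\Pi^\perp(\mathcal D-5R^4)\Pi^\perp.$$
To compare these with $L_\pm$, let $h$ be supported in $I$, and solve $\mathcal Df=h$ on $I_1$ with Dirichlet conditions. The solution decays exponentially across $I_1\setminus I$. Cutting it off near the ends of $I_1$ gives $f_1$ with $\mathcal Df_1=h+\text{T.S.T.}\cdot\|h\|$ on $\mathbb R$. By (26), $\mathcal D^{-1}\Pi^\perp h=f_1+\text{T.S.T.}\cdot\|h\|$. Neumann bracketing at $\pm\ell$ then gives
$$\langle\mathcal D^{-1}\Pi^\perp h,h\rangle\le\langle\mathcal D_N^{-1}h,h\rangle+\text{T.S.T.}\cdot\|h\|^2,\tag{27}$$
where $\mathcal D_N$ is the Neumann realization of $\mathcal D$ on $I$.

We now use the Birman–Schwinger principle. The operator $\mathcal D_N-R^4$ has the positive null vector $R$, so $R^2\mathcal D_N^{-1}R^2\le1$. By Lemma 2, the $(2n+1)$th largest eigenvalue of $R^2\mathcal D_N^{-1}R^2$ is at most $1/5-c$. By (27), both bounds hold for $R^2\mathcal D^{-1}\Pi^\perp R^2$ up to T.S.T. Consequently $\tilde L_-\ge-$T.S.T., and $\tilde L_+$ has at most $2n$ negative eigenvalues.

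### B. Eigenvalues of the reduced problem

Choose $\varepsilon=e^{-c/G}$ larger than all the T.S.T. errors met so far. Put
$$\mathcal A=\tilde L_-+2\varepsilon\ge\varepsilon,\qquad\mathcal K=4\Pi^\perp R^4\Pi^\perp,\qquad\mathcal L_1=\begin{pmatrix}0&\mathcal A\\\mathcal K-\mathcal A&0\end{pmatrix}\oplus\mathcal J\mathcal D\Pi.$$
By (26), $\|\mathcal L-\mathcal L_1\|\le C\varepsilon$. The second summand of $\mathcal L_1$ is skew-adjoint.

The first summand is governed by the self-adjoint operator
$$\mathcal M=\mathcal A^2-\mathcal A^{1/2}\mathcal K\mathcal A^{1/2},$$
defined as a form on the domain of $\mathcal A$. Its Rayleigh quotient at $\mathcal A^{-1/2}u$ is
$$\langle(\tilde L_++2\varepsilon)u,u\rangle\big/\|\mathcal A^{-1/2}u\|^2.\tag{28}$$
Thus its negative spectrum consists of at most $2n$ eigenvalues.

For the converse, let $b\in\mathcal B$, and define $g$ by $g'=-b/2$ and $g(0)=0$. On $I$ we have
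$$(\mathcal D-R^4)(Rg)=-(R^2g')'/R=\varphi_b.$$
Let $\zeta$ be a smooth cutoff supported in $I$ and equal to $1$ on $[-\ell+1,\ell-1]$. Set $u=\Pi^\perp(\zeta\varphi_b)$ and $w=\Pi^\perp(\zeta Rg)$. By (18), (26) and Lemma 1(d),
$$\|\mathcal Aw-u\|\le\varepsilon G^{-C}\|Rb\|,\qquad\langle\mathcal Aw,w\rangle=\left(\tfrac14+\text{T.S.T.}\right)\|Rb\|^2.$$
Since $\mathcal A\ge\varepsilon$, it follows that $\|\mathcal A^{-1/2}u\|^2\le(\frac14+\text{T.S.T.})\|Rb\|^2$. By (18) and (26), the numerator in (28) is at most $-(\frac14G^2-\text{T.S.T.})\|Rb\|^2$.

The min-max principle now shows that $\mathcal M$ has exactly $2n$ negative eigenvalues $-\lambda_j^2$, with
$$\lambda_j\ge G-\text{T.S.T.}$$

### C. Return to the full operator

Let $\operatorname{Re}\lambda>0$, and let $d$ be the smaller of $1$ and the distance from $\lambda$ to $i\mathbb R\cup\{\lambda_j\}$. Put $k=\mathcal K^{1/2}$ and $\mathcal R_0=(\lambda-\mathcal J\mathcal A)^{-1}$, so that $\|\mathcal R_0\|\le1/\operatorname{Re}\lambda$. The first summand of $\mathcal L_1$ has resolvent
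$$\mathcal R_0+\mathcal R_0\begin{pmatrix}0\\k\end{pmatrix}\mathcal S\,\begin{pmatrix}k&0\end{pmatrix}\mathcal R_0,$$
where
$$\mathcal S=\left[1-k\mathcal A(\mathcal A^2+\lambda^2)^{-1}k\right]^{-1}=1+k\mathcal A^{1/2}(\mathcal M+\lambda^2)^{-1}\mathcal A^{1/2}k.$$
The poles $\lambda_j$ are simple, so algebraic and geometric multiplicities agree. By the same factorization, the geometric multiplicity is $\dim\ker(\mathcal M+\lambda_j^2)$. The total is therefore $2n$.

Since $\mathcal K$ is uniformly bounded, $\mathcal A^2\le2\mathcal M+C$, and hence $\mathcal A\le(2\mathcal M+C)^{1/2}$. Therefore
$$\|\mathcal S\|\le1+C\sup_{t\in\operatorname{spec}\mathcal M}\frac{(2t+C)^{1/2}}{|t+\lambda^2|}\le Cd^{-2},\qquad\|(\lambda-\mathcal L_1)^{-1}\|\le Cd^{-4}.$$
These bounds are uniform in $\operatorname{Im}\lambda$ and in $n$.

By a Neumann series, no operator on the segment from $\mathcal L_1$ to $\mathcal L$ has spectrum where $d\ge\varepsilon^{1/5}$. The Riesz projection for the union of the discs $|\lambda-\lambda_j|<\varepsilon^{1/5}$ thus has constant rank $2n$ along the segment. This proves Theorem 2. ∎

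## VI. Conclusions and Future Challenges

We have classified the finite-energy self-similar solutions of the one-dimensional NLS equation for small $G$ and exponentially small $\sigma-2$. There is one branch for each $n$, and it continues from the dilute regime of [10] to dense trains with $nG$ arbitrarily close to $1$. A single bifurcation law holds along all the branches, and so does the count of $2n$ growing modes.

Several questions remain open here. The classification does not cover the region $G\log[1/(\sigma-2)]\to0$, where we expect the outer humps to reach the turning points. Theorem 2 does not treat the strip $0\le\operatorname{Re}\lambda\le e^{-c/G}$, so it does not decide whether the nearly imaginary eigenvalues observed in [10] are weakly damped. We have also not proved the individual eigenvalue asymptotics derived there. The scalar form (19) may be a useful starting point for that problem. Finally, our uniqueness argument relies on Sturm theory, so the planar configurations of [11] will need a different approach.

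## Appendix A: Period and mass of the frozen orbits

Differentiating $A=2\int(E+W^2-W^6/3)^{1/2}dW$ gives $A'=T/2$. Multiplying (5) by $W$ and integrating gives $\oint W^6=A+m$. Integrating the energy then gives $ET=\frac43A-\frac23m$, which is the formula for $m$ in (6).

The function $y=|E|/W^2$ satisfies $y'^2=4(y^2-y^3-E^2/3)$. Put $k=1-9E^2/4$ and $3y=1+2\cos(\pi/3+2\alpha/3)$. Then $y'^2=\frac{16}{27}(k-\sin^2\alpha)$. With $\sin\alpha=\sqrt k\sin\vartheta$, we find
$$T=\int_{-\pi/2}^{\pi/2}\frac{\cos(2\alpha/3)}{\cos\alpha}\,d\vartheta.$$
The integrand equals ${}_2F_1(\frac16,\frac56;\frac12;\sin^2\alpha)$ [15, §15.4]. Termwise integration gives $T=\pi F(k)$, where
$$F(k)={}_2F_1\left(\tfrac16,\tfrac56;1;k\right)=\sum_{j\ge0}a_jk^j,\qquad a_j>0.$$
Hence $T'>0$. This monotonicity is known for general powers [16].

The recurrence $(j+1)^2a_{j+1}=(j^2+j+\frac5{36})a_j$ gives
$$(1-k)F'=\frac5{36}\sum_{j\ge0}\frac{a_jk^j}{j+1}\le\frac5{36}F.$$
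Therefore
$$m'=-\tfrac12(T+3ET')=-\tfrac\pi2\left[F-6(1-k)F'\right]\le-T/12<0.$$

## Appendix B: A priori bounds

We show that, for $G\le1$ and small $s$, every profile satisfies
$$|v|\le C\ \text{ on }\mathbb R,\qquad|v'|\le2|v|\ \text{ and }\ |v|^2\le Cs|G\xi|^{-2/\sigma}\ \text{ for }|\xi|\ge C/G,\tag{B1}$$
with absolute constants. Equation (2) is invariant under $\xi\mapsto-\xi$, so each estimate below has a mirror image.

Put
$$r=|v|^2,\qquad K=|v'|^2-r+\frac{r^{\sigma+1}}{\sigma+1},\qquad\tilde K=K+\frac{r'}{\sigma\xi}.$$
We have $J=\operatorname{Im}(\bar vv')+G\xi r/2$, and (2) gives
$$K'=\frac{2G}\sigma\left(\frac{G\xi r}2-J\right),\qquad\tilde K'=\frac2{\sigma\xi}\left(|v'|^2+r-r^{\sigma+1}-\frac{r'}{2\xi}\right).$$
For $\xi\ge1$, it follows that $\tilde K'\ge0$ wherever $|v'|^2+r\ge2r^{\sigma+1}$. Finite energy implies that $v\to0$, and that $\tilde K\to0$ along some sequence $\xi\to\infty$.

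Let $S=\max(1,\sup|v|)$. If $\tilde K$ exceeded a large multiple of $S^{2\sigma+2}$ at some $\xi\ge1$, it could never decrease again. Hence
$$|v'|\le CS^{\sigma+1}\quad\text{for }\xi\ge1.\tag{B2}$$

For $\xi>0$ we have $J\ge-|v'|^2/(2G\xi)$ and $J(0)\ge J(\xi)-GsS^2\xi$. Take $\xi=S^\sigma/(G\sqrt s)$, and use the mirror estimate too. This gives
$$|J(\xi)|\le C\sqrt s\,S^{\sigma+2}+GsS^2|\xi|\quad\text{on }\mathbb R.$$
Let $N\ge1$ and $\xi_N=NS^\sigma/G$. For $\xi\ge\xi_N$,
$$r\le\frac{4|J|}{G\xi}+\frac{4|v'|^2}{G^2\xi^2}\le\epsilon^2S^2,\qquad\epsilon^2=C(\sqrt s+N^{-2}).\tag{B3}$$

Repeating the proof of (B2) on $[\xi_N,\infty)$ gives $K(\xi_N)\le C+C(\epsilon S)^{2\sigma+2}$. Since $K'\ge-G|J|$ for $\xi\ge0$,
$$K\le C+C\left(\epsilon^6+N\sqrt s+N^2s\right)S^{2\sigma+2}\quad\text{on }[-\xi_N,\xi_N].$$
If $S>1$ and $\epsilon<1$, the maximum of $|v|$ is attained in this interval. At that point $K\ge S^{2\sigma+2}/(\sigma+1)-S^2$. Taking $N$ large and then $s$ small gives $S\le C$.

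Now (B3) gives $r^\sigma\le1/2$ for $\xi\ge C_1/G$, where $C_1\ge8$ is an absolute constant. There $\tilde K$ is nondecreasing, so $\tilde K\le0$. This implies $|v'|\le2|v|$, and hence $J\ge(G\xi/2-2)r>0$.

By the mirror estimate, $J$ vanishes somewhere in $|\xi|<C_1/G$. Hence $J(C_1/G)\le Cs$. Finally, $J'/J\le2Gs/(G\xi-4)$ gives $J\le Cs(G\xi)^{2s}$. Since $r\le4J/(G\xi)$ and $1-2s=2/\sigma$, this proves (B1).

## Appendix C: Proof of Lemma 4

In this appendix, $e^{O(\delta)/G}$ denotes a bound with an absolute implied constant, valid for $G$ small in terms of $\delta$. We finally choose $\delta$ so that each of the finitely many such bounds is at most $B$.

*Crossing the turning point.* Let $y''=(q+p)y+f$ on a subinterval of $[\ell,G^{-3}]$, where $p$ is complex and $|p|\le G^3$. Put $\Omega=\max(-q,\delta^2)$ and $\mathcal N=|y'|^2+\Omega|y|^2$. The function $\Omega$ is nondecreasing. Also $0\le q+\Omega\le2\delta^2$, and $q+\Omega=0$ for $\xi\ge3/G$. We have
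$$\mathcal N'\ge-\delta^{-1}(q+\Omega+G^3)\,\mathcal N-2|f|\sqrt{\mathcal N}.\tag{C1}$$
Integration toward smaller $\xi$ therefore amplifies data and forcing by at most $e^{O(\delta)/G}$.

Apply this to a profile in the range (9), with $p=iGs-|V|^{2\sigma}$. Together with (B1) and a continuity argument, it gives the bounds in (c).

*Outgoing solutions.* Put $\alpha=-1/\sigma-i/G$, $v=\xi^\alpha U$, $Y=\xi U'$ and $\Gamma=[\alpha(1-\alpha)-|U|^{2\sigma}]U$. Then (2) gives
$$\xi Y'+(2\alpha-1+iG\xi^2)Y=\Gamma,\qquad\left(U+\frac Y{iG\xi^2}\right)'=\frac{\Gamma-(2\alpha+1)Y}{iG\xi^3}.$$
For a profile, (B1) gives $|U|\le C\sqrt{s/G}$ and $Y=O(\xi)$ on $[G^{-3},\infty)$. Integrating from infinity, we obtain for some $a\in\mathbb C$
$$Y(\xi)=-\int_\xi^\infty e^{iG(\eta^2-\xi^2)/2}\left(\frac\eta\xi\right)^{2\alpha-1}\Gamma\,\frac{d\eta}\eta,$$
$$U(\xi)=a-\frac Y{iG\xi^2}-\int_\xi^\infty\frac{\Gamma-(2\alpha+1)Y}{iG\eta^3}\,d\eta.$$

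For $|a|\le1/2$ and small $|s|$, these formulas define a contraction on the unit ball of bounded continuous functions $U$ on $[G^{-3},\infty)$. Its Lipschitz constant is $O(G^2)$. Conversely, each fixed point gives a solution of finite energy. An integration by parts shows that $Y=O(\xi^{-2})$. This is the decay needed for the symmetry mode $G\xi^\alpha Y$ in Sec. III B.

Dividing by $a$, we can write the solution as $V=a\Psi(\xi;h,s)$, where $h=|a|^{2\sigma}$ multiplies the nonlinear term. At $\xi=G^{-3}$, the pair $(\Psi,\Psi')$ and its Lipschitz constant in $(h,s)$ are bounded by a power of $1/G$.

Now let $h,|s|\le e^{-\kappa/(20G)}$. Apply (C1) to $\Psi$, and to the difference of two such solutions. This bounds the same quantities by $e^{O(\delta)/G}$ throughout $[\ell,G^{-3}]$.

*The boundary condition.* The linear solution $\Psi_0=\Psi(\cdot\,;0,0)$ has constant flux $G/2$. Hence $|\Psi_0|$ and $\operatorname{Im}(\Psi_0'/\Psi_0)$ are at least $e^{-O(\delta)/G}$ on $[\ell,2/G]$. By the Lipschitz bound, the same holds for $\Psi$.

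The relation $t=h|\Psi(\ell;h,s)|^{2\sigma}$ can therefore be solved uniquely for $h$ when $t,|s|\le\varepsilon_0$, with Lipschitz constant $e^{O(\delta)/G}$. Define
$$\mathcal Z(t,s)=\Psi'(\ell;h,s)/\Psi(\ell;h,s).$$
Every step of this construction is continuous in $G$. It gives (21) for every profile in the range (9), and it gives the extension in (b).

On $[\ell,2/G]$ we have $q\ge0$ and $|V'|^2\ge e^{-O(\delta)/G}r>r^{\sigma+1}$. By (22), $r$ is strictly convex there, so there is no hump outside $I$.

Finally, $\Psi_0$ is the outgoing solution of Weber's equation $\Psi''=q\Psi$. The classical large-parameter connection formulas [17; 15, §12.14] give, uniformly on $0\le\xi\le\ell$,
$$\frac{\Psi_0'}{\Psi_0}=-\sqrt q+O(G),\qquad\operatorname{Im}\frac{\Psi_0'}{\Psi_0}=\sqrt q\,\exp\left(-2\int_\xi^{2/G}\sqrt q\right)(1+O(G)).$$
Evaluating at $\xi=\ell$ gives (a). ∎
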